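\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PU{\mathrm{PU}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\tr{\mathrm{tr}\,}
\def\bA{\mathbb{A}}\def\bC{\mathbb{C}}\def\bF{\mathbb{F}}
\def\bQ{\mathbb{Q}}\def\bT{\mathbb{T}}\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cE{\mathcal{E}}

\begin{document}
\title{The growth of cuspidal multiplicities for $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a global function field. We prove that cuspidal multiplicities for $\SL_n$ over $F$ are at most $n^{4\log_2n+C}$, where $C$ is an absolute constant. When $n$ is a power of $2$, the construction of Blasius and Lapid gives multiplicities of at least $\frac13n^{2\log_2n-1}$, so the exponent has the right order of growth. We also prove Lapid's boundedness conjecture, in every rank, for regular algebraic representations over totally real and CM fields. Both results come from a bound for the number of representations of a group with a given adjoint representation.
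\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a global field and $\bA$ its ring of adeles. We write $G=\GL_n$ and $G'=\SL_n$, with $n\ge2$. For an irreducible cuspidal representation $\sigma$ of $G'(\bA)$, we denote by $m(\sigma)$ its multiplicity in $\cH=L^2_{\mathrm{cusp}}(G'(F)\backslash G'(\bA))$. The \emph{twist class} of a cuspidal representation $\pi$ of $G(\bA)$ consists of the representations $\pi\otimes\chi\circ\det$, where $\chi$ is a Hecke character.

\begin{defn}
Let $\pi$ be a cuspidal representation of $G(\bA)$, with Satake parameters $t_v(\pi)$.
\begin{itemize}
\item $\cM(\pi)$ is the number of twist classes of cuspidal $\pi'$ such that $\pi'_v$ is a twist of $\pi_v$ for almost all $v$. This is the global multiplicity of \cite{Lap}.
\item $\cN(\pi)$ is the number of twist classes of cuspidal $\pi'$ such that $t_v(\pi')\otimes t_v(\pi')^{-1}$ is conjugate to $t_v(\pi)\otimes t_v(\pi)^{-1}$ for almost all $v$.
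\end{itemize}
\end{defn}

Every $\sigma$ occurs in the restriction of some $\pi$, and then $m(\sigma)\le\cM(\pi)\le\cN(\pi)$ (Proposition \ref{formula}).

Ramakrishnan \cite{Ra} proved that $\cN(\pi)=1$ for $n=2$. For $n\ge3$, Blasius \cite{Bl} used Heisenberg groups to show that multiplicity one fails. Lapid \cite{Lap} developed these examples, obtaining for instance $\cM(\pi)=28$ with $n=4$, and conjectured that $\cM(\pi)$ is bounded in terms of $n$ alone. The conjecture was recently proved for $n=3$ over number fields by Takanashi \cite{Tak}. For the group $G_2$, cuspidal multiplicities are unbounded \cite{GGJ}.

On the Galois side, $\cM(\pi)$ counts homomorphisms to $\mathrm{PGL}_n$ which are conjugate element by element; see \cite{Bl,Lar,Lap}, and \cite{An} for function fields. The boundedness of this count for irreducible parameters goes back to Lapid, so the existence of some bound over function fields should be regarded as known, in view of \cite{Laf}. To our knowledge, the size of the bound has remained open. We determine the order of magnitude of its logarithm, for $n$ a prime power and for the maximum over $n\le N$.

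Let $\Omega(n)$ be the number of prime factors of $n$ and $\Omega'(n)$ the number of odd ones, both counted with multiplicity. For a suitable absolute constant $C$, put
$$B(n)=n^{4\Omega(n)+2\Omega'(n)+C}\le n^{4\log_2n+C}.$$
The inequality holds because $6<4\log_23$.

\begin{thm}\label{A}
Let $F$ be a global function field.
\begin{enumerate}
\item We have $\cN(\pi)\le B(n)$ for all cuspidal $\pi$. Hence $m(\sigma)\le B(n)$ for all cuspidal $\sigma$.
\item If $n=p^k$ with $p$ any prime, there is a cuspidal $\sigma$ with $m(\sigma)\ge\frac13n^{2k-1}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $F$ be totally real or CM, and let $\pi$ be a regular algebraic cuspidal representation of $G(\bA)$. Then $\cM(\pi)\le\cN(\pi)\le(C'n)^{4n}$, where $C'$ is an absolute constant. If one of the $\ell$-adic representations attached to $\pi$ is irreducible, in particular if $\pi$ is polarizable, then $\cN(\pi)\le B(n)$.
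\end{thm}

We do not prove Lapid's conjecture for the other cuspidal representations over number fields. Nor do we determine the best coefficient of $\log_2n$ in the exponent, which lies between $2$ and $4$.

The paper has two parts. In section \ref{groups} we count the irreducible projective representations $V$ of a compact group such that $\End(V)$ is contained in a given representation. Unlike equality, this condition passes to inducing data and to tensor factors, so the usual reductions of Clifford theory give an induction on the degree. The main difficulty is that a projective representation is not determined by its inducing data; Proposition \ref{twists} controls the ambiguity. This part uses three published consequences of the classification of finite simple groups. It also yields a bound for the failure of the Hasse norm principle (Corollary \ref{knot}).

In section \ref{auto} we pass to automorphic forms. Uniqueness of Whittaker models expresses $m(\sigma)$ as a number of twist classes for $G$, and Galois representations reduce the count to section \ref{groups}. Over a number field, we must first show that every class counted by $\cN(\pi)$ has a regular algebraic member.

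\section{Projective representations of compact groups}\label{groups}

\subsection{Preliminaries}

Let $\Gamma$ be a compact Lie group, possibly finite. Let $\bT$ be the circle group, and write $\widehat K=\Hom(K,\bT)$ for a compact group $K$. A \emph{projective representation} of $\Gamma$ is a continuous homomorphism $\Gamma\to\PU(V)$, where $V$ is a finite-dimensional Hilbert space. We count them up to unitary equivalence. The algebra $\End(V)$ is an ordinary representation of $\Gamma$. For ordinary representations, $X\le W$ means that $X$ is isomorphic to a subrepresentation of $W$, and $\langle X,W\rangle_K=\dim\Hom_K(X,W)$.

\begin{defn}
An irreducible projective representation $V$ is \emph{imprimitive} if it is an orthogonal sum of at least two non-zero subspaces permuted by $\Gamma$, and \emph{primitive} otherwise. It is \emph{elementary} if it is primitive, has degree $>1$, and is not a tensor product of two projective representations of degree $>1$.
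\end{defn}

Fix a representation $W$ of $\Gamma$ of dimension $w\ge1$. The main result of this section is the following.

\begin{thm}\label{count}
There is an absolute constant $C$ such that the number of irreducible projective representations $V$ of $\Gamma$ of degree $n\ge1$ with $\End(V)\le W$ is at most
$$f(n)=n^{C}\,w^{2\Omega(n)}\,n^{2\Omega'(n)}.$$
\end{thm}

We use the following results.
\begin{enumerate}
\item[(F1)] A finite group has $O(a^{3/2})$ core-free maximal subgroups of index $a$ \cite{LPS}.
\item[(F2)] If $N$ is a faithful irreducible module over $\bF_p$ for a finite group $Q$, then $|H^1(Q,N)|<|N|$ \cite{AG}.
\item[(F3)] A finite quasisimple group has $O(d)$ irreducible complex representations of degree $d$ \cite{LS1,LS2}. The same holds for a simply connected compact simple Lie group \cite{GLM}.
\end{enumerate}
The implied constants are absolute. By (F3), there is an absolute $c_0\ge1$ such that $\sum_\theta(\dim\theta)^{-3}\le c_0$ for each of these groups, where $\theta$ runs over the irreducible representations. Hence, for a product of $r$ such groups,
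\begin{equation}\label{zeta}
\#\{\theta:\dim\theta\le x\}\le c_0^r\,x^3 .
\end{equation}
Below, $c$ denotes one sufficiently large absolute constant.

\subsection{Elementary representations}

\begin{prop}\label{elem}
There are at most $wu^c$ elementary representations $V$ of degree $u$ with $\End(V)\le W$.
\end{prop}

\begin{proof}
Let $Q\subset\PU(V)$ be the image of $\Gamma$, and $N\ne1$ a closed normal subgroup of $Q$. Since $V$ is primitive, it is isotypic under the inverse image of $N$ in $\mathrm U(V)$. This inverse image therefore spans a $Q$-stable full matrix subalgebra of $\End(V)$, different from $\bC$. Such a subalgebra defines a tensor decomposition of $V$, so it equals $\End(V)$. Thus every such $N$ acts irreducibly.

Let $\alpha$ be a non-trivial irreducible constituent of $\End(V)$. Its kernel in $Q$ fixes a non-scalar endomorphism, so it is trivial. Hence $V$ and $\alpha$ have the same kernel in $\Gamma$. As $\alpha\le W$, there are at most $w$ possibilities for this kernel. We fix it, and count the faithful elementary representations $\rho$ of $Q$ of degree $u$, assuming that one exists.

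If $Q$ is finite, fix a minimal normal subgroup $N$. Otherwise let $N$ be the identity component. In the latter case $N$ is semisimple, because a torus has no irreducible projective representation of degree $>1$. If $\rho$ and $\rho'$ agree on $N$, then $\rho'(g)\rho(g)^{-1}$ centralises $\rho(N)$ for all $g\in Q$.

Suppose that $N$ is not abelian. Its universal cover $\widetilde N$ is a product of $r$ groups as in (F3). The restriction $\rho|_N$ lifts to an irreducible representation of $\widetilde N$ which is non-trivial on each factor, so $2^r\le u$. By (\ref{zeta}), there are at most $u^{3+\log_2c_0}$ possible restrictions. Since $\widetilde N$ is perfect, Schur's lemma shows that $\rho(N)$ has trivial centraliser in $\PU(V)$. So $\rho|_N$ determines $\rho$.

Suppose that $N$ is abelian, hence an irreducible $Q$-module over a prime field. The commutator pairing of $\rho|_N$ is non-degenerate, by Schur's lemma and faithfulness. By the Stone--von Neumann theorem, $|N|=u^2$ and the pairing determines $\rho|_N$. The pairing is a $Q$-homomorphism $N\to\widehat N$. Since $N$ is a cyclic module, there are at most $u^2$ of these.

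The centraliser of $\rho(N)$ in $\PU(V)$ embeds in $\widehat N$, so it equals $\rho(N)$. Thus $N$ is a faithful $Q/N$-module, and the extensions of $\rho|_N$ to $Q$ are the maps $g\mapsto\rho(z(g)g)$ with $z\in Z^1(Q/N,N)$. Cohomologous cocycles give equivalent extensions. By (F2), we obtain at most $u^4$ representations in all.
\end{proof}

\subsection{Imprimitive representations}

\begin{lem}\label{sub}
There are at most $wa^c$ maximal open subgroups $H\subset\Gamma$ of index $a$ with $\bC[\Gamma/H]\le W$.
\end{lem}

\begin{proof}
A non-trivial normal subgroup of a primitive permutation group is transitive. So the core of $H$ is the kernel of any non-trivial constituent of $\bC[\Gamma/H]$. This leaves at most $w$ cores, and we apply (F1) to each quotient.
\end{proof}

For a finite set $Y$, put $M_Y=\bT^Y/\bT$, with $\bT$ embedded diagonally.

\begin{lem}\label{coh}
Let $Q$ be a primitive permutation group on a set $Y$ of size $a\ge2$. Then $|H^1(Q,M_Y)|\le a^c$.
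\end{lem}

\begin{proof}
Write $M=M_Y$ and fix $y\in Y$. For a finite group $N$ acting transitively on $Y$, Shapiro's lemma gives an exact sequence
$$0\to M^N\to\widehat N\to\widehat{N_y}\to H^1(N,M)\to H^2(N,\bT).$$
Take for $N$ a minimal normal subgroup of $Q$. By inflation and restriction,
$$|H^1(Q,M)|\le|H^1(Q/N,M^N)|\cdot|H^1(N,M)^Q|.$$

If $N$ is abelian, it is regular and self-centralising. Then $M^N=\widehat N$ is a faithful irreducible $Q/N$-module, and the first factor is at most $a$ by (F2). The second is at most the number of invariant alternating pairings on $N$, which is at most $a$.

If $N$ is not abelian, it is a product of $r$ non-abelian simple groups, and $M^N=0$. Its universal cover $\widetilde N$ is perfect and has trivial Schur multiplier. So $H^1(N,M)$ embeds by inflation in $H^1(\widetilde N,M)\cong\Hom(\widetilde N_y,\bT)$. Each character of $\widetilde N_y$ occurs in an irreducible representation of $\widetilde N$ of degree at most $a$, and such a representation contains at most $a$ of them. By (\ref{zeta}), we get $|H^1(Q,M)|\le c_0^ra^4$.

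It remains to bound $r$. A simple factor is normal in $N$, so it has no fixed point on $Y$, and its invariants in $\bC^Y$ have dimension at most $a/2$. By averaging, some irreducible $N$-constituent of $\bC^Y$ is non-trivial on at least $r/2$ factors. Hence $2^{r/2}\le a$.
\end{proof}

Let $H\subset\Gamma$ be open and $Y=\Gamma/H$, and let $U$ be a projective representation of $H$. We say that $V$ is \emph{induced from} $(H,U)$ if there is an orthogonal decomposition $V=\bigoplus_{y\in Y}V_y$ with $gV_y=V_{gy}$, such that the projective action of $H$ on the summand indexed by the trivial coset is equivalent to $U$.

\begin{prop}\label{twists}
Let $H$ be maximal of index $a$, and let $U$ have degree $d$. The number of $V$ induced from $(H,U)$ with $\End(V)\le W$ is at most $wa^cd^2$. If $a$ is even, it is at most $wa^c$.
\end{prop}

\begin{proof}
Fix one such representation $(\rho,V)$, and view $M=M_Y$ as the group of block scalar elements of $\PU(V)$. Let $(\rho',V')$ be another. The $\Gamma$-algebras $\bigoplus_y\End(V_y)$ and $\bigoplus_y\End(V'_y)$ are both induced from $\End(U)$. We may therefore identify each $V'_y$ unitarily with $V_y$, so that $\rho$ and $\rho'$ act in the same way on this algebra. Then $\rho'(g)=z(g)\rho(g)$ for a continuous cocycle $z:\Gamma\to M$. Cohomologous cocycles give equivalent representations.

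Let $K$ be the kernel of the action on $Y$. For any continuous cocycle $z$ and $x,y\in Y$, the ratio $z_{xy}=z_x/z_y$ restricts to a character of $K$. The cocycle identity gives
\begin{equation}\label{equiv}
z_{gx,gy}(gkg^{-1})=z_{xy}(k)\qquad(g\in\Gamma,\ k\in K).
\end{equation}
Fix $x\ne y$. By primitivity, the graph on $Y$ with edges $\{gx,gy\}$ is connected. So $\varepsilon=z_{xy}|_K$ determines $z|_K$. Two cocycles with the same restriction to $K$ differ by a cocycle of $\Gamma/K$. By Lemma \ref{coh}, each $\varepsilon$ therefore accounts for at most $a^c$ representations.

Let $X=\Hom(V_y,V_x)$, with $K$ acting through $\rho$. If $K$ acts through $\rho'$ instead, we obtain $X\otimes\varepsilon$. Let $\cE\subset\widehat K$ be the group of all characters $z_{xy}|_K$ arising from continuous cocycles. It suffices to bound
$$e=\#\{\varepsilon\in\cE:X\otimes\varepsilon\le W|_K\}.$$
Each such $\varepsilon$ occurs in $X^\vee\otimes W$, so $e\le wd^2$. This proves the first assertion.

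Now let $a$ be even. Then $\Gamma/K$ contains an involution, so we may choose $x\neq y$ interchanged by some $s\in\Gamma$. Put $K_0=\bigcap_{\varepsilon\in\cE}\ker\varepsilon$, so that $\cE$ is the dual group of $K/K_0$. The function $t_x(k)=|\tr(\rho(k)|V_x)|$ is well defined on $K$, and so is $t_y$. The character of $X$ has absolute value $t_xt_y$. Using Haar probability measures, we obtain
\begin{equation}\label{upper}
e\,\langle X,X\rangle_K\le\sum_{\varepsilon\in\cE}\langle X\otimes\varepsilon,W\rangle_K=\langle X,W\rangle_{K_0}\le w\int_{K_0}t_xt_y .
\end{equation}
For $\varepsilon\in\cE$, let $\mu(\varepsilon)$ be its multiplicity in $\End(V_x)$. By (\ref{equiv}), conjugation by $s$ inverts $\varepsilon$. It also interchanges the self-dual representations $\End(V_x)$ and $\End(V_y)$. So $\mu(\varepsilon)$ is the multiplicity of $\varepsilon$ in $\End(V_y)$ as well. Hence $\int_{K_0}t_x^2=\int_{K_0}t_y^2=\sum_{\cE}\mu(\varepsilon)$, and the Cauchy--Schwarz inequality gives
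$$\int_{K_0}t_xt_y\le\sum_{\cE}\mu(\varepsilon)\le\sum_{\cE}\mu(\varepsilon)^2\le\langle\End(V_x),\End(V_y)\rangle_K=\int_Kt_x^2t_y^2=\langle X,X\rangle_K .$$
By (\ref{upper}), we conclude that $e\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Take $C=2c+3$. We use induction on $n$, for all $\Gamma$ and all $W$ of dimension $w$. The case $n=1$ is clear.

If $V$ is imprimitive, it is induced from a pair $(H,U)$, where $H$ is maximal of some index $a\mid n$ and $U$ is irreducible of degree $n/a$. Moreover $\bC[\Gamma/H]\le W$ and $\End(U)\le W|_H$. Put $\delta=1$ if $a$ is odd and $\delta=0$ otherwise. By Lemma \ref{sub}, the induction hypothesis and Proposition \ref{twists}, the number of such $V$ for a given $a$ is at most
$$wa^c\cdot f(n/a)\cdot wa^c(n/a)^{2\delta}\le a^{-3}f(n).$$

If $V$ is primitive, write $V=V_1\otimes V_2$ with $u=\dim V_1>1$ minimal. Both factors are irreducible, $\End(V_i)\le W$, and $V_1$ is elementary. By Proposition \ref{elem}, the number of such $V$ for a given $u$ is at most $wu^cf(n/u)\le u^{-3}f(n)$.

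The total is at most $2f(n)\sum_{j\ge2}j^{-3}<f(n)$.
\end{proof}

\subsection{Representations with the same adjoint}

\begin{cor}\label{abstract}
Let $\Pi$ be any group and $r:\Pi\to\GL_n(\bC)$ a semisimple representation. Up to isomorphism and twisting by characters, there are at most $(C'n)^{4n}$ semisimple representations $r'$ with $r'\otimes r'^\vee\cong r\otimes r^\vee$. If $r$ is irreducible, there are at most $B(n)$.
\end{cor}

\begin{proof}
Take finitely many such representations, including $r$. The Zariski closure of the image of their direct sum is reductive, so it has a Zariski dense compact Lie subgroup $\Gamma$. By density, representations which are not twists of each other give inequivalent projective representations $V$ of $\Gamma$. They all have the same $W=\End(V)$, with $w=n^2$. If $r$ is irreducible, then $\dim W^\Gamma=1$, so every $V$ is irreducible, and Theorem \ref{count} gives the bound $B(n)$.

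In general, write $V=\bigoplus V_i$ with $V_i$ irreducible of degree $n_i$. There are at most $2^n$ sequences $(n_i)$. For each, there are at most $f(n_i)\le n_i^Cn^{4\log_2n_i}$ choices of the projective representation $V_i$. As in the proof of Proposition \ref{twists}, two $V$ with the same $V_i$ differ by a homomorphism $z$ to the group of block scalars. Once one of them is fixed, each character $z_i/z_1$ occurs in $\Hom(V_1,V_i)^\vee\otimes W$, which leaves at most $n^4$ choices for it. Since $1+\log_2n_i\le n_i$, the total is at most $2^{(C+1)n}n^{4n}$.
\end{proof}

\begin{cor}\label{knot}
Let $L/F$ be a separable extension of global fields of degree $n$. Then the group $(F^\times\cap N_{L/F}\bA_L^\times)/N_{L/F}L^\times$ has order at most $B(n)$.
\end{cor}

\begin{proof}
Let $Q$ be the Galois group of the normal closure, acting on the set $Y$ of $F$-embeddings of $L$. By Tate--Nakayama duality \cite[\S6.3]{PR}, our group is dual to the subgroup of $H^2(Q,\bZ^Y/\bZ)=H^1(Q,M_Y)$ of classes vanishing on all decomposition groups. These classes vanish on all cyclic subgroups.

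Let $\Gamma=M_Y\rtimes Q\subset\PU(\bC^Y)$. A cocycle $z$ in such a class defines an irreducible projective representation $\rho_z(tg)=tz(g)g$. Since $z$ is a coboundary on $\langle g\rangle$, the element $\rho_z(tg)$ is conjugate to $tg$. So all the $\rho_z$ have the same adjoint character. An equivalence between $\rho_z$ and $\rho_{z'}$ centralises the maximal torus $M_Y$, hence lies in it, and makes $z$ and $z'$ cohomologous. Now apply Theorem \ref{count}.
\end{proof}

\section{Cuspidal multiplicities}\label{auto}

\subsection{Whittaker models and restriction to $\SL_n$}

Let $\pi$ be a unitary cuspidal representation of $G(\bA)$. We recall the local theory \cite{GK,Ta}; for finite length and the use of Whittaker models over non-archimedean fields of any characteristic, see also \cite[\S3]{Cui}. The restriction of $\pi_v$ to $G'(F_v)$ is a finite sum of irreducible representations, conjugate under the diagonal torus. Two such restrictions share a constituent if and only if the representations are twists of each other. Each constituent is generic for some non-degenerate character, so uniqueness of Whittaker models shows that it occurs once.

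If $\pi_v$ is unramified, its ramified twists are ramified, so the $\SL_n(\mathcal O_v)$-fixed vectors form a line. The spherical vector thus lies in one constituent. Hence $\pi|_{G'(\bA)}$ is a multiplicity-free sum of restricted tensor products of local constituents.

Over number fields, the next formula is in \cite[\S2.1]{Lap}. We give a proof which includes function fields of characteristic dividing $n$.

\begin{prop}\label{formula}
Every unitary cuspidal $\pi$ has a constituent which occurs in $\cH$, and every irreducible $\sigma\subset\cH$ is a constituent of some $\pi$. In that case, $m(\sigma)$ is the number of twist classes of cuspidal $\pi'$ such that $\pi'_v$ is a twist of $\pi_v$ for all $v$.
\end{prop}

\begin{proof}
Fix a central idele $b$ with $|b|\ne1$, and put $J=G(F)b^{\bZ}G'(\bA)$. The quotient $D=G(\bA)/J$ is compact abelian. Induction in stages gives
$$L^2_{\mathrm{cusp}}(G(F)b^{\bZ}\backslash G(\bA))=\mathrm{Ind}_J^{G(\bA)}\cH .$$
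By multiplicity one \cite{Sh}, the left side is the sum of the cuspidal $\pi$ trivial on $b$, each taken once. Each twist class meets this set in a single $\widehat D$-orbit. The projection onto the sum of an orbit commutes with $G(\bA)$ and with multiplication by continuous functions on $D$. By Mackey's imprimitivity theorem, it is induced from a projection of $\cH$. Thus $\cH$ is an orthogonal sum of spaces $\cH_{[\pi]}$, indexed by twist classes. Evaluating at the identity shows that $\cH_{[\pi]}$ is the closure of the restrictions to $G'(\bA)$ of the smooth cusp forms in $\pi$.

Let $\sigma$ be a constituent of $\pi|_{G'(\bA)}$. Restriction of functions either kills $\sigma$ or embeds it in $\cH$. Let $\mathrm U$ be the upper triangular unipotent subgroup. We claim that $\sigma$ is not killed if and only if it is $\psi$-generic for some non-degenerate character $\psi$ of $\mathrm U(F)\backslash\mathrm U(\bA)$.

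A non-zero $\psi$-Whittaker functional on $\sigma$ extends by zero to $\pi$. By uniqueness, it is then proportional to the $\psi$-Fourier coefficient, which factors through restriction to $G'(\bA)$. Conversely, suppose that all these coefficients vanish on $\sigma$. Then the Whittaker function of any $\varphi\in\sigma$ vanishes on $T(F)G'(\bA)=G(F)G'(\bA)$, where $T$ is the diagonal torus. The Fourier expansion \cite{Sh} gives $\varphi=0$ on $G'(\bA)$. This proves the claim.

The criterion holds for some constituent of $\pi$, because $\pi$ is generic. It depends only on the isomorphism class of $\sigma$. So a representation $\sigma\subset\cH$ occurs once in $\cH_{[\pi']}$ if it is a constituent of $\pi'$, and does not occur there otherwise.
\end{proof}

\subsection{Function fields}

From now on, we fix a prime $\ell\neq\mathrm{char}\,F$ and identify $\overline{\bQ}_\ell$ with $\bC$.

\begin{proof}[Proof of Theorem \ref{A}]
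By \cite[VI.9, VII.5]{Laf}, the cuspidal $\pi$ with central character of finite order correspond bijectively to the irreducible $n$-dimensional $\ell$-adic Galois representations $r(\pi)$, unramified almost everywhere, with determinant of finite order. This bijection is compatible with the local correspondence at every place.

For (1), choose such a representative $\pi'$ in each class counted by $\cN(\pi)$. By Chebotarev's theorem, the representations $r(\pi')\otimes r(\pi')^\vee$ are all isomorphic. Suppose that $r(\pi'')\cong r(\pi')\otimes\xi$. Then $\xi$ is continuous, and taking determinants shows that it has finite order. By class field theory and strong multiplicity one, $\pi''$ is a twist of $\pi'$. We conclude by Corollary \ref{abstract} and Proposition \ref{formula}.

For (2), we use the construction of Blasius and Lapid. We first need an extension of $F$ with group $A=\bF_p^{2k}$ and cyclic decomposition groups. Write $F$ as a finite separable extension of $F_0=\bF_q(t)$, and put $R=\bF_q[t]$. We choose distinct primes $\varpi_i\in R$ and cyclic extensions $L_i/F_0$ of degree $p$ inductively. The prime $\varpi_i$ is to be unramified in $F$ and split in $L_1\cdots L_{i-1}$, and $(R/\varpi_i^2)^\times$ must have a character of order $p$ trivial on $\bF_q^\times$ and on $\varpi_1,\dots,\varpi_{i-1}$. If $p\mid q$, the last condition holds whenever $\deg\varpi_i$ is large. If $p\nmid q$, it holds whenever $\varpi_i$ splits in the field generated by all $p$-th roots of these elements. So $\varpi_i$ exists by Chebotarev's theorem. The character defines an extension $L_i$, ramified exactly at $\varpi_i$ and split at the previous primes.

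The compositum $L_1\cdots L_{2k}$ has group $A$ and cyclic decomposition groups. Each of its non-trivial subextensions is ramified at some $\varpi_i$, so it is linearly disjoint from $F$. Its compositum with $F$ is the required extension.

Each non-degenerate alternating form $\beta$ on $A$ defines an irreducible projective representation of $A$ of degree $n$, and distinct forms give inequivalent ones. By Tate's theorem \cite{Se}, it lifts to a Galois representation with finite image, which corresponds to a cuspidal $\pi_\beta$. For every $\beta$, the eigenvalues of a non-trivial element of $A$ are, up to a common scalar, the $p$-th roots of unity, each taken $n/p$ times. So the projective representations are equivalent on every cyclic subgroup. The $\pi_\beta$ are therefore twists of each other at every place, but they lie in distinct twist classes. By Proposition \ref{formula}, there is a $\sigma$ with
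$$m(\sigma)\ge\frac{|\GL_{2k}(\bF_p)|}{|\mathrm{Sp}_{2k}(\bF_p)|}=p^{k(2k-1)}\prod_{i=1}^k(1-p^{1-2i})\ge\tfrac13n^{2k-1}.$$
\end{proof}

\subsection{Regular algebraic representations}

Let $F$ be totally real or CM. For an embedding $\tau:F\to\bC$, the Langlands parameter of $\pi$ at the corresponding place restricts to $\bC^\times$ as $\bigoplus_iz^{p_{\tau,i}}\bar z^{q_{\tau,i}}$. Here $p_{\tau,i}-q_{\tau,i}\in\bZ$, and the multisets $\{q_{\tau,i}\}$ and $\{p_{\bar\tau,i}\}$ are equal. We say that $\pi$ is \emph{regular algebraic} if, for each $\tau$, the $p_{\tau,i}$ are distinct elements of $\frac{n-1}2+\bZ$.

A character of the identity component of $F_\infty^\times$ comes from a Hecke character if and only if it is trivial on a subgroup of finite index of $\mathcal O_F^\times$ \cite{We}. We call it \emph{admissible} in that case. Any $n$-th root of an admissible character is admissible. If $F$ is CM, all characters $\prod_v(z_v/|z_v|)^{k_v}$ with $k_v\in\bZ$ are admissible.

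\begin{lem}\label{alg}
If $\pi$ is regular algebraic, then every class counted by $\cN(\pi)$ contains a regular algebraic representation.
\end{lem}

\begin{proof}
Replace $\pi$ by a unitary twist, and let $\pi'$ be a unitary member of the class. Let $\Delta_\tau$ be the multiset $\{p_{\tau,i}-p_{\tau,j}\}_{i,j}$, and define $\Delta'_\tau$ likewise for $\pi'$. We first show that, for any Hecke character $\eta$ with exponents $e_\tau$,
\begin{equation}\label{diff}
\bigsqcup_\tau(\Delta_\tau+e_\tau)=\bigsqcup_\tau(\Delta'_\tau+e_\tau).
\end{equation}

The partial $L$-functions of $(\pi\otimes\eta)\times\pi^\vee$ and $(\pi'\otimes\eta)\times\pi'^\vee$ agree, and so do those of the duals. By the functional equation \cite{Co}, the ratio of the two products of archimedean $\gamma$-factors is a finite product $\prod_pR_p(p^{-s})$, with each $R_p$ a rational function. The zeros and poles of this ratio have bounded imaginary part. On the other hand, the divisor of $R_p(p^{-s})$ is supported on finitely many progressions of period $2\pi\sqrt{-1}/\log p$, and two progressions belonging to distinct primes meet at most once. So all these divisors vanish, and the two archimedean products have the same divisor.

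The $\gamma$-factor of a character $z^a\bar z^b$, with $a-b\ge0$ say, has the divisor of $\Gamma(1-s-b)/\Gamma(s+a)$. Its order at $s$ minus its order at $s+1$ is the multiplicity of $-s$ in the multiset $\{a,b\}$. This proves (\ref{diff}) when $F$ is CM. When $F$ is totally real, multiply the identities for $\eta$ and $\eta\omega$, where $\omega$ is quadratic and odd at every real place. This replaces each parameter by its restriction to $\bC^\times$, and the same argument applies.

Taking $\eta=1$ in (\ref{diff}), we see that $\Delta'_\tau\subset\bZ$ for all $\tau$, and that $0$ occurs $n[F:\bQ]$ times in all. So the exponents of $\pi'$ at $\tau$ are distinct and congruent modulo $\bZ$. Write them as $x_{\tau,i}+\sqrt{-1}\,y_\tau$, with $x_{\tau,i}$ and $y_\tau$ real. Since $\pi'$ is unitary, we have $y_{\bar\tau}=y_\tau$ and $\{x_{\bar\tau,i}\}=\{-x_{\tau,i}\}$. It follows that $2x_{\tau,i}\in\bZ$.

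On the identity component of $F_\infty^\times$, the central character of $\pi'$ is $\prod_v|\cdot|_v^{\sqrt{-1}\,ny_v}$, multiplied in the CM case by some $\prod_v(z_v/|z_v|)^{k_v}$. Hence $\prod_v|\cdot|_v^{\sqrt{-1}\,y_v}$ is admissible, and after a twist all $y_\tau$ vanish. If $F$ is CM, a further twist of type $\prod_v(z_v/|z_v|)^{k_v}$ puts every $x_{\tau,i}$ in $\frac{n-1}2+\bZ$.

If $F$ is totally real, the unit theorem provides an $\eta$ whose exponents are distinct and purely imaginary. Then (\ref{diff}) gives $\Delta'_\tau=\Delta_\tau$ for each $\tau$. The set $\{x_{\tau,i}\}$ is symmetric about $0$, so its largest element is $\frac12\max\Delta_\tau$. The same holds for the real parts of the exponents of $\pi$. Now $\pi$ is a twist of a regular algebraic representation, and the exponents of a Hecke character of $F$ all have the same real part. So the class of $\frac12\max\Delta_\tau$ in $\frac12\bZ/\bZ$ is independent of $\tau$. Hence $\pi'$ or $\pi'\otimes|\det|^{1/2}$ is regular algebraic.
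\end{proof}

By \cite{HLTT,Sch}, a regular algebraic cuspidal $\pi$ has a continuous semisimple $\ell$-adic Galois representation $r(\pi)$, whose Frobenius eigenvalues at almost all places are the Satake parameters of $\pi\otimes|\det|^{(1-n)/2}$. By \cite[Th\'eor\`eme 3.13]{Cl}, the corresponding traces lie in a single number field.

\begin{lem}\label{hecke}
Let $\pi'$ and $\pi''$ be regular algebraic and cuspidal. If $r(\pi'')\cong r(\pi')\otimes\xi$ for a character $\xi$, then $\pi''$ is a twist of $\pi'$.
\end{lem}

\begin{proof}
The character $\xi$ is continuous. Taking determinants shows that $\xi^n$ comes from an algebraic Hecke character. So there are integers $k_\tau$ and a modulus $\mathfrak m$ such that $\xi(\mathrm{Fr}_v)^n=\prod_\tau\tau(\alpha)^{k_\tau}$ whenever $v=(\alpha)$, with $\alpha\equiv1\bmod\mathfrak m$ and $\alpha$ positive at the real places.

Let $E\subset\bC$ be a Galois number field containing all $\tau(F)$ and the Frobenius traces of both representations. Let $L/F$ be a finite Galois extension on whose absolute Galois group $\tr r(\pi')$ does not vanish. Choose a large prime $p$ which splits completely in $E$, in $L$, and in the narrow ray class field of modulus $\mathfrak m$. A prime $v\mid p$ then has a generator $\alpha$ as above. Moreover $\xi(\mathrm{Fr}_v)$ is a quotient of two traces, so it lies in $E$.

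The ideals $\tau(\alpha)\mathcal O_E$ are square-free and pairwise coprime. Hence $n$ divides every $k_\tau$. The infinity type $(k_\tau/n)$ is admissible, so $\xi$ is the product of the Galois character of an algebraic Hecke character and a character of finite order. We conclude by strong multiplicity one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{alg}, we can choose a regular algebraic $\pi'$ in each class counted by $\cN(\pi)$. Tensor products of semisimple representations are semisimple in characteristic zero, so Chebotarev's theorem gives $r(\pi')\otimes r(\pi')^\vee\cong r(\pi)\otimes r(\pi)^\vee$. By Lemma \ref{hecke}, no two of the $r(\pi')$ are twists of each other. Both bounds now follow from Corollary \ref{abstract}. If $\pi$ is polarizable, then $r(\pi)$ is irreducible for a set of primes $\ell$ of positive density \cite{PT}, and we use one of these primes.
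\end{proof}

\end{document}
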